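\documentclass[10pt,oneside,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\g}{\mathfrak g}

\title[Observability of spin chains and relaxation from one end]{Exponential observability of interacting spin chains and relaxation from one end}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a chain of $N$ interacting quantum spins, coupled to a Markovian bath through its last spin only, relaxes in time at most $e^{CN}$. This holds for the mixed-field Ising chain, for the XYZ chain in a field, and almost surely for the random-field Heisenberg chain at every positive disorder strength. For the same models, every traceless observable reaches the last spin with amplitude at least $e^{-CN}$ within time $N$, and no non-scalar integral of motion localized around a site decays faster than a fixed exponential. The three results follow from one Carleman inequality for the Liouvillian, whose positivity comes from the terms that break integrability.
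\end{abstract}
\maketitle

\section{Introduction}

We prove exponential lower bounds for solutions of the Heisenberg equation of a chain of $N$ spins,
\begin{equation}\label{heis}
\partial_tO=iL_NO,\qquad L_NO=[H_N,O],
\end{equation}
and for the relaxation rate of the same chain when its last spin touches a bath,
\begin{equation}\label{lind}
\partial_tO=iL_NO-\gamma PO,\qquad \gamma>0.
\end{equation}
Observables carry the norm $\|O\|^2=\tau(O^*O)$, where $\tau$ is the normalized trace, and $1-P$ is the orthogonal projection onto the observables that act trivially on site $N$. For spin $1/2$, equation \eqref{lind} is the Lindblad equation whose jump operators are the three Pauli matrices at that site.

We treat three families of Hamiltonians.
\begin{itemize}
\item[(A)] The mixed-field Ising chain
\[
H_N=\sum_{k=2}^NJ_k\sigma^z_{k-1}\sigma^z_k+\sum_{k=1}^N(f_k\sigma^x_k+g_k\sigma^z_k).
\]
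The vectors $(J_k,f_k,g_k)$ are bounded and i.i.d., $\mathbb E\log|J_kf_k|>-\infty$ and $\mathbb P(g_k\ne0)>0$. Non-zero constant couplings are allowed.
\item[(B)] The random-field chain
\[
H_N=\sum_{k=1}^{N-1}h_{k,k+1}+\sum_{k=1}^Nb_k,\qquad h=\sum_{\alpha=x,y,z}J_\alpha\,\sigma^\alpha\otimes\sigma^\alpha,\quad J_xJ_yJ_z\ne0.
\]
The $b_k$ are bounded i.i.d.\ traceless Hermitian matrices acting on site $k$, and are not almost surely constant. More generally, the spins may have any dimension $q$, and $h$ may be any interaction that is primitive in the sense of Section 3.
\item[(C)] The XYZ chain in a uniform field: $h$ as displayed in (B), with $|J_x|\ne|J_y|$, and $b_k=b\sigma_k^z$ with $b\neq0$.
\end{itemize}

The question of how slow \eqref{lind} can be is basic to the avalanche theory of many-body localization \cite{dh}. There one writes the slowest relaxation rate of the random-field Heisenberg chain as $k^{-N}$, and compares $k$ with the critical value $4$; see the numerical studies \cite{mck,se}. This presupposes that $k$ stays bounded as $N\to\infty$. To our knowledge, that has not been proved for any of the models above.

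Uniqueness of the steady state of a boundary-driven chain is obtained by propagating commutation relations from site to site \cite{pr2}. In a quantitative version of that argument each step costs the norm of $L_N$, which is of order $N$, and the resulting bound on the relaxation time is $e^{CN\log N}$. Much more is known when the chain reduces to free fermions \cite{pr1}, or when every spin has its own bath \cite{bc}. For interacting chains with a boundary bath, \cite{zn} reports both polynomially and exponentially small gaps.

Here we remove the logarithm. The main estimate (Theorem 4.1) says that traceless solutions of \eqref{heis} satisfy
\begin{equation}\label{obs}
\|O(0)\|^2\le\Big(\frac{CN}{T}\Big)^{CN}\int_0^T\|PO(t)\|^2\,dt,\qquad 0<T\le N.
\end{equation}
This is a converse to the Lieb--Robinson bound \cite{lr}, valid for all observables and up to times proportional to the distance. Taking $T=N$, we show that \eqref{lind} relaxes at a rate at least $e^{-CN}\min(\gamma,\gamma^{-1})$. The Davies generator of a bath at inverse temperature $\beta$, acting on the last spin, has a gap at least $e^{-C(1+\beta)N}$ (Theorem 4.2).

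The same logarithm appears in the many-body form of Landis' question: how fast can a conserved observable decay away from a site? Strictly local conservation laws of the uniform models were classified by Shiraishi \cite{sh} and Chiba \cite{ch}, and quasi-local ones are discussed in \cite{st}. Localized integrals of motion are constructed in \cite{im}, under a hypothesis on level statistics, and in \cite{dghp}, on an event of small probability. These constructions bound the tails from above. Theorem 4.3 bounds the tail at distance $N$ from below by $e^{-CN}$, with one constant $C$ for all integrals of motion.

The proof sorts observables by the right end of their support. The Liouvillian then becomes a discrete Schr\"odinger operator whose potential is an unbounded operator. We conjugate it by an exponential weight and compute the commutator with its adjoint. This is the technique of \cite{ekpv}, carried out for discrete Schr\"odinger equations in \cite{fb,jlmp}. With a linear weight, however, our commutator is not positive. What it shows is that an approximate null vector has a sharply defined frequency and is almost unchanged when its support is lengthened. In a non-integrable chain, lengthening the support adds variance to the frequency, and the two properties are incompatible. The longest strings in an iterated commutator, which describe this lengthening, are also central in \cite{sh,ch} and in the lower bounds on operator growth of \cite{bo,ca,si}.

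Section 2 proves the Carleman inequality for an abstract shift. Section 3 verifies its hypotheses for (A), (B) and (C). Section 4 contains the three applications.

Throughout, the couplings are defined for all $k\in\mathbb Z$, and constants depend only on the model and the law of its couplings. The phrase \emph{almost surely for $N$ large} means that, with probability one, there is $N_0$ such that the statement holds on every interval of $N\ge N_0$ sites containing the origin. The sites of the interval are then renumbered $1,\dots,N$.

\section{A Carleman inequality for weighted shifts}

Let $\cH=\bigoplus_{n\ge1}\cH_n$ be an algebraic orthogonal sum of finite-dimensional Hilbert spaces, which we call levels. An operator has degree $j$ if it maps each $\cH_n$ into $\cH_{n+j}$. Let $\Lambda$ be symmetric of degree $0$, not necessarily bounded, and let $S$ be an isometry of degree $1$. We put $K=[\Lambda,S]$ and assume that, for some $M\ge1$,
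\begin{equation}\label{hyp}
S^*K=0,\qquad \|K\|\le M,\qquad \|[\Lambda,K]\|\le M.
\end{equation}
The first condition says that $S$ preserves the mean of $\Lambda$. The operator $K^*K$ then measures the variance that $S$ adds.

Fix integers $m,p\ge1$, a number $\kappa>0$, and a set $\cG$ of levels such that
\begin{equation}\label{good}
\|KS^mw\|\ge\kappa\|w\|\qquad\text{for } w\in\cH_n,\ n\in\cG.
\end{equation}
Our weight will be convex outside $\cG$, and will be allowed to bend back on $\cG$. To this end we set $\rho_0=0$ and
\begin{equation}\label{rho}
\rho_n=\rho_{n-1}+1\quad(n\notin\cG),\qquad \rho_n=\max(\rho_{n-1}-p,0)\quad(n\in\cG).
\end{equation}

\begin{theorem}
There is $C_0=C_0(M,m,p,\kappa)\ge4p$ with the following property. Given $G\ge M$, let $V$ multiply $\cH_n$ by $v_n=(C_0^2G^6+8G^2\rho_n)^{1/2}$. Then
\[
G\|u\|\le\|(\Lambda-\omega+SV)u\|\qquad\text{for all } u\in\cH,\ \omega\in\mathbb R.
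\]
\end{theorem}

The incompatibility mentioned in the introduction is the content of the next lemma.

\begin{lemma}
Let $D$ be symmetric of degree $0$, and suppose that $F=[D,S]$ satisfies $\|[D,F]\|\le A$ and $\|S^*F\|\le\eta$. Let $\|w\|\le1$, $\|Dw\|\le B$ and $\|Sw-\zeta w\|\le\epsilon$ for some $|\zeta|=1$. Then, for all $t>0$,
\[
\|Fw\|\le\frac{At}2+\Big(\frac{4\epsilon}{t^2}+2B\eta+ABt\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
The operator $S_t=e^{itD}Se^{-itD}$ is an isometry, and Taylor's formula gives
\begin{equation}\label{taylor}
\|S_t-S-itF\|\le At^2/2.
\end{equation}
Hence $E_t=S^*S_t-1$ has norm at most $\eta t+At^2/2$. We have
\[
\langle w,E_te^{itD}w\rangle=\langle Sw,e^{itD}Sw\rangle-\langle w,e^{itD}w\rangle,
\]
and the right-hand side has modulus at most $2\epsilon$. Since $\|e^{itD}w-w\|\le Bt$, it follows that
\[
\|(S_t-S)w\|^2=-2\re\langle w,E_tw\rangle\le4\epsilon+2Bt\big(\eta t+At^2/2\big).
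\]
We conclude by using \eqref{taylor} again.
\end{proof}

\begin{proof}[Proof of Theorem 2.1]
Subtracting $\omega$ from $\Lambda$ changes none of the hypotheses, so we take $\omega=0$. Put $\cT=\Lambda+SV$ and suppose that $\|u\|=1$ and $\|\cT u\|<G$. We show that this is impossible when $C_0$ is large. In this proof the constants in $O(\cdot)$ depend only on $M,m,p$.

Let $V_-$ multiply $\cH_n$ by $v_{n-1}$, so that $SV=V_-S$ and $KV=V_-K$. Since $|v_n^2-v_{n-1}^2|\le8pG^2$ and $v_n\ge C_0G^3$,
\begin{equation}\label{slow}
\|V-V_-\|\le\frac{4p}{C_0G}\le1.
\end{equation}

\textbf{First step: the commutator.} Let $Q=1-SS^*$. This projection has degree $0$, and $QK=K$ by \eqref{hyp}. We compute
\[
\cT^*\cT-\cT\cT^*=KV+VK^*+V^2-V_-^2(1-Q).
\]
Writing $u_n$ for the component of $u$ in $\cH_n$, this means that
\[
\|\cT u\|^2=\|\cT^*u\|^2+\|V_-Qu\|^2+2\re\langle Ku,V_-Qu\rangle+\sum_n(v_n^2-v_{n-1}^2)\|u_n\|^2.
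\]
The third term is at least $-2M^2-\frac12\|V_-Qu\|^2$. With $\mu=\sum_{n\in\cG}\|u_n\|^2$, the definition \eqref{rho} therefore gives
\[
\|\cT^*u\|^2+\tfrac12\|V_-Qu\|^2+8G^2\big(1-(p+1)\mu\big)\le3G^2.
\]
We retain two consequences:
\begin{equation}\label{step1}
\mu\ge\frac5{8(p+1)},\qquad \|\cT^*u\|+\|V_-Qu\|=O(G).
\end{equation}

\textbf{Second step: two approximate eigenvectors.} Since $VS^*=S^*V_-$, we have
\[
S(\cT-\cT^*)u=S^2Vu-V_-u+V_-Qu.
\]
By \eqref{slow} and \eqref{step1}, this implies $\|V(S^2u-u)\|=O(G)$. Put $u_\pm=\frac12(u\mp Su)$. Then $u=u_++u_-$, $\|u_\pm\|\le1$, and $Su_\pm\pm u_\pm=\mp\frac12(S^2u-u)$. Consequently
\begin{equation}\label{inv}
\|V(Su_\pm\pm u_\pm)\|=O(G),\qquad \|Su_\pm\pm u_\pm\|=O\big(C_0^{-1}G^{-2}\big).
\end{equation}
The commutator $[\cT,S]=K+S(V-V_-)S$ has norm $O(1)$, so $\|\cT u_\pm\|=O(G)$. By \eqref{slow} and \eqref{inv}, the vector $SVu_\pm$ differs from $\mp Vu_\pm$ by $O(G)$. Hence
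\begin{equation}\label{freq}
\|(\Lambda\mp V)u_\pm\|=O(G).
\end{equation}

\textbf{Third step: the variance.} We apply Lemma 2.1 to $D=\Lambda\mp V$ and $w=u_\pm$. Here
\[
F=K\mp(V-V_-)S,\qquad [D,F]=[\Lambda,K]\mp2(V-V_-)K+(V-V_-)^2S.
\]
By \eqref{hyp}, \eqref{slow}, \eqref{inv} and \eqref{freq}, we may take
\[
A=O(1),\qquad \eta=O(C_0^{-1}G^{-1}),\qquad B=O(G),\qquad \epsilon=O(C_0^{-1}G^{-2}).
\]
The choice $t=C_0^{-1/3}G^{-1}$ gives $\|Fu_\pm\|=O(C_0^{-1/6})$, and so $\|Ku_\pm\|=O(C_0^{-1/6})$. By \eqref{inv}, $S^mu_\pm$ differs from $(\mp1)^mu_\pm$ by $O(C_0^{-1})$. Thus $\|KS^mu\|=O(C_0^{-1/6})$.

On the other hand, $KS^m$ has degree $m+1$, so \eqref{good} and \eqref{step1} give
\[
\|KS^mu\|^2=\sum_n\|KS^mu_n\|^2\ge\kappa^2\mu\ge\frac{5\kappa^2}{8(p+1)}.
\]
The two estimates contradict each other when $C_0$ is large.
\end{proof}

\section{Carleman inequalities for interacting spin chains}

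We first define the interactions allowed in (B). Let $\g$ be the space of traceless $q\times q$ matrices, with the inner product given by $\tau$. For a Hermitian $h\in\g\otimes\g$, define $\Gamma_0:\g\to\g\otimes\g$ and a completely positive map $\Phi_0$ on $\operatorname{End}(\g)$ by
\[
\Gamma_0x=i[h,x\otimes1],\qquad \Phi_0(U)=\Gamma_0^*(1\otimes U)\Gamma_0.
\]
We call $h$ \emph{primitive} if some power of $\Phi_0$ sends every non-zero $U\ge0$ to a positive definite operator.

The XYZ interaction with $J_xJ_yJ_z\ne0$ is primitive. Indeed, in the Pauli basis,
\begin{equation}\label{xyz}
\Phi_0(U)_{\alpha\alpha}=4\sum_{\alpha'\ne\alpha}J_{\alpha'}^2U_{\alpha'\alpha'},\qquad
\Phi_0(U)_{\alpha\alpha'}=-4J_\alpha J_{\alpha'}U_{\alpha'\alpha}\quad(\alpha\ne\alpha').
\end{equation}
The diagonal entries evolve under a non-negative matrix whose square has positive entries. Its spectral radius is strictly larger than the spectral radii $4|J_\alpha J_{\alpha'}|$ of its $2\times2$ principal submatrices. Hence the normalized iterates of $U$ converge to a positive definite diagonal matrix, uniformly over $U\ge0$ of trace one.

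\begin{theorem}
Consider any of the models \textup{(A), (B), (C)}. There are a constant $C_1\geq2$ and a Hilbert norm $\|\cdot\|_*$ on traceless observables, equivalent to $\|\cdot\|$ uniformly in $N$, such that the following holds almost surely for $N$ large. For every $G\ge C_1$ there is a linear operator $W$ with
\[
\|O\|_*\le\|WO\|_*\le G^{C_1N}\|O\|_*
\]
and
\begin{equation}\label{carl}
G\|WO\|_*\le2\|W(L_N-\omega)O\|_*+G^{C_1N}\|PO\|_*
\end{equation}
for all traceless $O$ and all $\omega\in\mathbb R$.
\end{theorem}

To prove it we put the Liouvillian in the form required by Theorem 2.1. Let $\cH$ be the space of traceless observables with finite support in $\{1,2,\dots\}$, and let $L$ be the Liouvillian of the half-infinite chain. Put $r=2$ in model (A) and $r=1$ in the others.

\begin{proposition}
There is a deterministic orthogonal decomposition $\cH=\bigoplus_{n\ge1}\cH_n$ in which the levels $n\le rN$ span the traceless observables of the first $N$ sites. There is also a deterministic equivalent Hilbert norm $\|\cdot\|_*$, for which the levels remain orthogonal and the following statements hold almost surely, with deterministic $M,m,\kappa$.
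\begin{itemize}
\item[(i)] $L=\Lambda+Sa+B_0+B_1$, where $\Lambda$ and $S$ are as in Section 2 and satisfy \eqref{hyp}. The operator $B_j$ has degree $-j$ and norm at most $M$. The operator $a$ multiplies $\cH_n$ by a scalar $a_n$ with $0<|a_n|\le M$. In model \textup{(A)}, $a_{2k-1}=2f_k$ and $a_{2k}=2J_{k+1}$. In the other models $a_n$ is a deterministic constant.
\item[(ii)] There is an event of positive probability, depending on finitely many sites, such that the level $n=rk$ satisfies the inequality in \eqref{good} whenever the translate $\Omega_k$ of this event occurs.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem 3.1]
Let $\cG=\{rk:\Omega_k\text{ occurs}\}$, and choose $p$ so that $\xi_k=r-(p+1)\mathbf 1_{\Omega_k}$ has negative mean. By \eqref{rho} we have $\rho_{rk}=\max(\rho_{r(k-1)}+\xi_k,0)$, so
\[
\rho_{rk}\le\bar\rho_k:=\sup_{-\infty<j\le k}\ \sum_{j<i\le k}\xi_i.
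\]
When $r=2$, we also have $\rho_{2k+1}\le\bar\rho_k+1$. The sequence $\xi$ is bounded and finitely dependent. Hoeffding's inequality, applied along residue classes, gives $\mathbb P(\xi_1+\dots+\xi_j>0)\le Ce^{-cj}$. Therefore the stationary sequence $\bar\rho_k$ is integrable. By the ergodic theorem, used in both directions from the origin, almost surely for $N$ large
\begin{equation}\label{birk}
\sum_{n\le rN}\Big(\log(1+\rho_n)+\log^+\frac1{|a_n|}\Big)\le CN.
\end{equation}

Let $G\ge4M$ and take $v_n$ from Theorem 2.1. Let $W$ multiply $\cH_n$ by $w_n$, where $w_1=1$ and $w_{n+1}=w_nv_n/a_n$. The sequence $|w_n|$ is increasing, so $WB_1W^{-1}$ has norm at most $M$. Moreover
\[
WLW^{-1}=\Lambda+SV+B_0+WB_1W^{-1}.
\]
Theorem 2.1 now gives $G\|WO\|_*\le2\|W(L-\omega)O\|_*$ for all $O\in\cH$.

Suppose that $O$ is supported on the first $N$ sites. Then $LO-L_NO$ is the commutator with the bond $(N,N+1)$. It is orthogonal to the observables of the first $N$ sites, so it equals $SaO_{rN}$. Hence
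\[
\|W(L-L_N)O\|_*=v_{rN}|w_{rN}|\,\|O_{rN}\|_*\le v_{rN}|w_{rN}|\,\|PO\|_*.
\]
Finally $v_n\le C_0G^3(1+\rho_n)^{1/2}$, so \eqref{birk} yields $2v_{rN}|w_{rN}|\le G^{C_1N}$.
\end{proof}

\begin{proof}[Proof of Proposition 3.1 for model \textup{(A)}]
We keep the norm $\|\cdot\|$. Put $e_1=\sigma_1^z$, $e_{2k}=\sigma_k^x$ and $e_{2k+1}=\sigma_k^z\sigma_{k+1}^z$. Consecutive $e_n$ anticommute, and all other pairs commute. Let $\cM_n$ be the unital algebra generated by $e_1,\dots,e_n$, and put $\cH_n=\cM_{n-1}e_n$. Ordered products of distinct $e_n$ are distinct Pauli strings up to phases. So $\cM_n=\cM_{n-1}\oplus\cH_n$ orthogonally, and $\cM_{2N}$ is the full algebra of $N$ sites. Note that $e_{n+1}$ commutes with $\cM_{n-1}$ and anticommutes with $\cH_n$.

The Hamiltonian is $\sum_ny_n$, where
\[
y_1=g_1\sigma_1^z,\qquad y_{2k}=f_ke_{2k},\qquad y_{2k+1}=J_{k+1}e_{2k+1}+g_{k+1}\sigma_{k+1}^z.
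\]
We have $y_n\in\cH_n$, because $\sigma^z_{k+1}=e_1e_3\cdots e_{2k+1}$. Also, $\sigma^z_{k+1}$ commutes with $\cM_{2k+1}$. For $u\in\cH_n$ define
\[
Su=e_{n+1}u,\qquad \Lambda u=[y_1+\dots+y_{n-1},u].
\]
Then $[y_{n+1},u]=a_nSu$, and $[y_j,u]=0$ for $j\ge n+2$. The remaining term $[y_n,u]$ lies in $\cM_{n-1}$. Since $L$ is symmetric, $L=\Lambda+Sa+(Sa)^*$.

Next,
\[
Ku=[y_n,e_{n+1}u]=-e_{n+1}(y_nu+uy_n).
\]
The anticommutator belongs to $\cM_{n-1}$, which is orthogonal to $\cH_n$. Hence $S^*K=0$. The operator $K$ is bounded, and so is $[\Lambda,K]$, since
\[
[\Lambda,K]u=[y_n,Ku]+\big[[y_{n-1},y_n],Su\big].
\]
This proves (i).

If $w\in\cH_{2k}$, then $Sw$ anticommutes with $e_{2k+1}$ and commutes with $\sigma_{k+1}^z$. Therefore $\|KSw\|=2|g_{k+1}|\,\|w\|$. We obtain (ii) with $m=1$ and $\Omega_k=\{2|g_{k+1}|\ge\kappa\}$, for $\kappa$ small.
\end{proof}

In the other models the natural shift is not an isometry, and it does not preserve the mean frequency. We repair the first defect by changing the norm. We repair the second with a bounded corrector, as in Gordin's martingale approximation \cite{go}.

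\begin{proof}[Proof of Proposition 3.1 for models \textup{(B)} and \textup{(C)}]
Call a linear map between spaces of observables \emph{real} if it commutes with $O\mapsto O^*$, and \emph{imaginary} if it anticommutes with it. Thus $\Gamma_0$ is real, and $\ad y=[y,\cdot]$ is imaginary for Hermitian $y$.

\textbf{The norm.} We use the Perron--Frobenius theorem for positive maps \cite{eh}. Since $\Phi_0$ is primitive, there are $\lambda>0$, a positive definite $R$ and a faithful positive functional $\ell$ such that $\Phi_0(R)=\lambda^2R$ and $\lambda^{-2j}\Phi_0^j(U)\to\ell(U)R$ exponentially fast. Taking $U=1$ shows that $R$ is real.

Let $\g_R$ be $\g$ with the inner product $\langle x,Ry\rangle$. Then $\Gamma=\Gamma_0/\lambda$ is a real isometry from $\g_R$ to $\g\otimes\g_R$. From now on, adjoints refer to these inner products. The map $\Phi(U)=\Gamma^*(1\otimes U)\Gamma=\lambda^{-2}R^{-1}\Phi_0(RU)$ satisfies
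\begin{equation}\label{mix}
\|\Phi^j(U)-\pi(U)1\|\le C\theta^j\|U\|,
\end{equation}
where $0<\theta<1$ and $\pi$ is a faithful state on $\operatorname{End}(\g_R)$ with $\pi\circ\Phi=\pi$. If $U$ is self-adjoint and imaginary, then so is the limit $\pi(U)1$, which forces $\pi(U)=0$.

Let $\mathcal A_n$ be the algebra of the first $n$ sites. We take $\cH_n=\mathcal A_{n-1}\otimes\g_R$, which defines $\|\cdot\|_*$, and we put $S=1\otimes\Gamma$ and $a_n=-i\lambda$. Then $Sau=[h_{n,n+1},u]$ for $u\in\cH_n$.

\textbf{The corrector.} Put $y_n=h_{n-1,n}+b_n$, with $h_{0,1}=0$, and let $\Lambda^0=L_{n-1}\otimes1$ on $\cH_n$. The operator $\Lambda^0$ is symmetric, and $L=\Lambda^0+Sa+\ad y_n$ on $\cH_n$. The last term is bounded. It has components of degrees $0$ and $-1$ only, because $L$ is symmetric for the original norm and raises the level by at most one. Also, $[\Lambda^0,S]=(\ad y_n)S$ on $\cH_n$.

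The operator $\Delta_n=S^*(\ad y_n)S$ on $\cH_n$ is self-adjoint and imaginary, and acts only on the sites $n-1,n$. Hence $S^*\Delta_{n+1}S$ acts only on the factor $\g_R$ of $\cH_n$. There it is a self-adjoint imaginary operator $U(b_{n+1})$, which depends affinely on $b_{n+1}$. By \eqref{mix}, the series
\[
\Xi_n=\Delta_n+1\otimes\sum_{j\ge0}\Phi^j\big(U(b_{n+1+j})\big)
\]
converges, and defines a bounded symmetric operator $\Xi$ of degree $0$. By construction,
\[
S^*\Xi_{n+1}S=\Xi_n-\Delta_n.
\]

Set $\Lambda=\Lambda^0+\Xi$, and absorb $-\Xi$ into $B_0$. On $\cH_n$,
\begin{equation}\label{K}
K=(\ad y_n)S+\Xi_{n+1}S-S\Xi_n.
\end{equation}
So $K$ is bounded and $S^*K=0$. Moreover, this operator acts trivially on the first $n-2$ sites, and therefore commutes with $L_{n-2}$ (understood as $0$ if $n\le2$). On both $\cH_n$ and $\cH_{n+1}$, the difference $\Lambda-L_{n-2}$ is bounded uniformly in $n$. Hence $[\Lambda,K]$ is bounded, and (i) is proved.

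\textbf{The variance.} On $\cH_n$ we have $S^*K^*KS=1\otimes\Theta_{n+1}$ for an operator $\Theta_{n+1}\ge0$ on $\g_R$. For $n\ge2$ we can write
\[
\pi(\Theta_n)=s(b_n,b_{n+1},\dots),
\]
where $s$ does not depend on $n$. The function $s$ is continuous on $\Sigma^{\mathbb N}$ with the product topology, where $\Sigma$ is the support of the law of $b_1$. By \eqref{mix}, for $w\in\cH_k$,
\[
\|KS^mw\|_*^2=\big\langle w,\big(1\otimes\Phi^{m-1}(\Theta_{k+m})\big)w\big\rangle_*\ge\big(s(b_{k+m},b_{k+m+1},\dots)-C\theta^m\big)\|w\|_*^2.
\]
Suppose that $s$ is positive at some point of $\Sigma^{\mathbb N}$. Then $s\ge2\kappa^2$ on a cylinder set of positive probability, for some $\kappa>0$. Choosing $m$ with $C\theta^m\le\kappa^2$ proves (ii).

It remains to exclude $s\equiv0$. In that case faithfulness of $\pi$ would give
\begin{equation}\label{deg}
KS=0\qquad\text{for every sequence of fields in }\Sigma^{\mathbb N}.
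\end{equation}

\textbf{Model (B).} From \eqref{deg} we get $\Lambda S^nx=S^{n-1}\Lambda Sx$ for $x\in\cH_1$. Let $d\ne0$ be the difference of two points of $\Sigma$. Compare two sequences of fields that differ only at a site $n\ge3$, by $d$. On $\cH_{n+1}$ the operator $\Lambda$ changes by $\ad d$ acting on site $n$, while on $\cH_2$ it changes by $O(\theta^n)$. With $U_d=\Gamma^*((\ad d)^2\otimes1)\Gamma\geq0$, we conclude that
\[
\langle x,\Phi^{n-1}(U_d)x\rangle_*=O(\theta^{2n}).
\]
Letting $n\to\infty$ gives $\pi(U_d)=0$, that is, $(\ad d\otimes1)\Gamma=0$.

Expand $h$ in a Hermitian basis of the second factor, and let $c\in\g$ be a non-zero coefficient. Then $c$ is Hermitian and $[d,[c,x]]=0$ for all matrices $x$. The choice $x=d$ gives $[d,c]=0$, since $\ad d$ is self-adjoint. In a common eigenbasis we then have $(d_i-d_j)(c_i-c_j)=0$ for all $i,j$. Pick $i,j$ with $c_i\ne c_j$, so that $d_i=d_j$. Every $c_l$ differs from $c_i$ or from $c_j$, so every $d_l$ equals $d_i$. As $d$ is traceless, $d=0$, which is a contradiction.

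\textbf{Model (C).} By \eqref{xyz}, $R$ is diagonal in the Pauli basis, with entries $R_\alpha$ proportional to $(\lambda^2+4J_\alpha^2)^{-1}$. Conjugation by a fixed Pauli matrix at all sites is therefore unitary for $\|\cdot\|_*$, and it commutes with $S$. Conjugating by $\sigma^x$, we see that $KS=0$ also holds for the field $-b$.

By \eqref{K}, $K$ is affine in $b$. The coefficient of $b$ is $1\otimes K'$, where
\[
K'=(\ad\sigma^z\otimes1+1\otimes U')\Gamma-\Gamma U',\qquad U'=\sum_{j\ge0}\Phi^j\big(\Gamma^*(\ad\sigma^z\otimes1)\Gamma\big).
\]
Thus $\Phi(K'^*K')=0$, and applying $\pi$ gives $K'=0$.

The operator $U'$ is self-adjoint and imaginary, and commutes with conjugation by $\sigma^z$. The only vectors of $\g$ fixed by this conjugation are the multiples of $\sigma^z$, so $U'\sigma^z=0$. It follows that
\[
\Gamma\sigma^z=\frac2\lambda\big(J_x\,\sigma^y\otimes\sigma^x-J_y\,\sigma^x\otimes\sigma^y\big)
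\]
is fixed by the unitaries $e^{it\ad\sigma^z}\otimes e^{itU'}$. Its reduced density matrix on the first factor is then invariant under rotations of the $(\sigma^x,\sigma^y)$ plane. This means that $J_x^2R_x=J_y^2R_y$. By the formula for $R_\alpha$ we get $|J_x|=|J_y|$, which we excluded.
\end{proof}

\begin{remark}
Part (ii) of the proposition is the only place where non-integrability enters. Without it we may still take $\cG=\emptyset$. Then $\rho_n=n$, and \eqref{birk} holds with $CN\log N$ in place of $CN$. This is the order given by the site-by-site argument.
\end{remark}

\section{Observability, relaxation and decay of integrals of motion}

Since \eqref{carl} is uniform in $\omega$, a Fourier transform turns it into an estimate for the evolution. This passage from resolvent estimates to observability follows \cite{bz}. We use the large parameter $G$ to localize in time.

\begin{theorem}
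In each of the models \textup{(A), (B), (C)} there is a constant $C$ such that, almost surely for $N$ large, inequality \eqref{obs} holds for all traceless solutions of \eqref{heis} and all $0<T\le N$.
\end{theorem}

\begin{proof}
Let $G\ge C_1$ satisfy $GT\ge16$, and put
\[
\chi(t)=\max\big(e^{-G|t-T/2|/4}-e^{-GT/8},\,0\big).
\]
This Lipschitz function is supported in $[0,T]$ and satisfies
\[
0\le\chi\le1,\qquad |\chi'|\le\frac G4\big(\chi+e^{-GT/8}\big),\qquad \int\chi^2\,dt\ge\frac cG.
\]
We have $(L_N+i\partial_t)(\chi O)=i\chi'O$. Apply \eqref{carl} to the Fourier transform of $\chi O$. By Plancherel's theorem, with norms taken in $L^2([0,T];\|\cdot\|_*)$,
\[
G\|\chi WO\|_{L^2}\le2\|\chi'WO\|_{L^2}+G^{C_1N}\|PO\|_{L^2}.
\]
The bound on $\chi'$ lets us absorb part of the right-hand side, and leaves
\[
\frac G2\|\chi WO\|_{L^2}\le\frac G2e^{-GT/8}\|WO\|_{L^2}+G^{C_1N}\|PO\|_{L^2}.
\]
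We now use the bounds on $W$, the equivalence of the two norms, and the conservation of $\|O(t)\|$. This gives
\[
\|O(0)\|\le CG^{C_1N}\bigg(\sqrt{GT}\,e^{-GT/8}\|O(0)\|+\Big(\int_0^T\|PO(t)\|^2\,dt\Big)^{1/2}\bigg).
\]
Take $G=x^2$ with $x=C_2N/T\ge C_2$, so that $GT=C_2Nx$. The coefficient of $\|O(0)\|$ on the right is then at most $C\exp(2C_1N\log x-C_2Nx/16)$. This is less than $1/2$ when $C_2$ is large, and \eqref{obs} follows.
\end{proof}

\begin{remark}
If $O(0)$ acts only on the first site, the Lieb--Robinson bound gives $\|PO(t)\|\le(Ct/N)^{N-1}\|O(0)\|$. So the best constant in \eqref{obs} is at least $T^{-1}(cN/T)^{2N-2}$. For $T\le c'N$, with $c'$ small, its logarithm is therefore of exact order $N\log(N/T)$.
\end{remark}

Besides \eqref{lind}, we consider a weakly coupled bath at inverse temperature $\beta\ge0$ \cite{da}. Let $\sigma^\alpha$ run over a Hermitian orthonormal basis of $\g$. Let $\Pi_E$ be the spectral projections of $H_N$, and put $A_{\alpha\nu}=\sum_{E'-E=\nu}\Pi_{E'}\sigma_N^\alpha\Pi_E$. The Davies generator with Metropolis rates is
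\[
\mathcal D_\beta O=\sum_{\alpha,\nu}\min(1,e^{-\beta\nu})\Big(A_{\alpha\nu}^*OA_{\alpha\nu}-\tfrac12\{A_{\alpha\nu}^*A_{\alpha\nu},O\}\Big).
\]
It leaves the Gibbs state $\phi_\beta$ invariant, and it is self-adjoint for the inner product $\phi_\beta(O^*O')$.

\begin{theorem}
In each of the models \textup{(A), (B), (C)} there is a constant $C$ such that the following holds almost surely for $N$ large.
\begin{itemize}
\item[(i)] For all $\gamma>0$ and $t\ge0$, traceless solutions of \eqref{lind} satisfy
\[
\|O(t)\|\le2\exp\big(-e^{-CN}\min(\gamma,\gamma^{-1})\,t\big)\|O(0)\|.
\]
\item[(ii)] For all $\beta\ge0$, the kernel of $\mathcal D_\beta$ consists of the scalars, and its spectral gap is at least $e^{-C(1+\beta)N}$.
\end{itemize}
\end{theorem}

\begin{proof}
For (i) we compare the damped and undamped evolutions, as in \cite{ha}. Let $O$ solve \eqref{lind}, and let $\tilde O$ solve \eqref{heis} with the same initial value. Duhamel's formula gives $\|O(t)-\tilde O(t)\|\le\gamma\int_0^t\|PO(s)\|\,ds$. Since $\partial_t\|O\|^2=-2\gamma\|PO\|^2$, we obtain
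\[
\int_0^N\|P\tilde O\|^2\,dt\le(1+\gamma N)^2\int_0^N\|PO\|^2\,dt=\frac{(1+\gamma N)^2}{2\gamma}\big(\|O(0)\|^2-\|O(N)\|^2\big).
\]
By Theorem 4.1, the left-hand side is at least $e^{-CN}\|O(0)\|^2$. After increasing $C$,
\[
\|O(N)\|^2\le\big(1-e^{-CN}\min(\gamma,\gamma^{-1})\big)\|O(0)\|^2.
\]
The solution stays traceless and its norm does not increase, so iteration proves (i).

For (ii), note that $H_N$ has operator norm at most $CN$. Hence all the rates that occur are at least $e^{-C\beta N}$, and $e^{-C\beta N}\tau\le\phi_\beta\le e^{C\beta N}\tau$. Applying $\phi_\beta$ to $\mathcal D_\beta(O^*O)-O^*\mathcal D_\beta O-(\mathcal D_\beta O)^*O$ gives
\[
-2\phi_\beta(O^*\mathcal D_\beta O)=\sum_{\alpha,\nu}\min(1,e^{-\beta\nu})\,\phi_\beta\big([A_{\alpha\nu},O]^*[A_{\alpha\nu},O]\big)\ge e^{-C\beta N}\sum_{\alpha,\nu}\|[A_{\alpha\nu},O]\|^2.
\]
We have $e^{-itL_N}\sigma_N^\alpha=\sum_\nu e^{-it\nu}A_{\alpha\nu}$, and $\sum_\alpha\|[\sigma_N^\alpha,O']\|^2=2q^2\|PO'\|^2$ for every observable $O'$. Therefore
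\[
\sum_{\alpha,\nu}\|[A_{\alpha\nu},O]\|^2=\lim_{T\to\infty}\frac{2q^2}T\int_0^T\|Pe^{itL_N}O\|^2\,dt\ge e^{-CN}\|O-\tau(O)\|^2,
\]
where we applied Theorem 4.1 on consecutive time intervals of length $N$. Finally, the variance of $O$ in $\phi_\beta$ is at most $e^{C\beta N}\|O-\tau(O)\|^2$. This proves the Poincar\'e inequality that is equivalent to (ii).
\end{proof}

Our last application concerns the chain on $\mathbb Z$. Let $A$ belong to the completion of the local observables in the norm $\|\cdot\|$, a space that contains all quasi-local observables. We write $[H,A]=\omega A$ if $\langle[H,B],A\rangle=\omega\langle B,A\rangle$ for every local $B$. Integrals of motion correspond to $\omega=0$. Let $E_N$ be the orthogonal projection onto the observables supported in $[-N,N]$.

\begin{theorem}
In each of the models \textup{(A), (B), (C)} there is a constant $C$ and, almost surely, an integer $N_0$ with the following property. If $[H,A]=\omega A$ for some $\omega\in\mathbb R$, then
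\[
\|A-E_NA\|\ge e^{-CN}\|A-\tau(A)\|\qquad\text{for all }N\ge N_0.
\]
In particular, $A$ is a scalar if its tails decay faster than $e^{-CN}$, even along a subsequence.
\end{theorem}

\begin{proof}
Testing with $B=1$ gives $\omega\tau(A)=0$, so we may subtract $\tau(A)$ and assume that $A$ is traceless. Put $\epsilon=\|A-E_NA\|$, $I=[-N-1,N+1]$ and $O=E_{N+1}A$. Let $L_I$ be the Liouvillian of the chain on $I$, and let $P$ refer to its last site. Then $\|A-O\|\le\epsilon$ and $\|PO\|\le\epsilon$.

If $B$ is supported in $I$, then $B'=[H,B]-L_IB$ is the commutator of $B$ with the two bonds that leave $I$. It is orthogonal to all observables supported in $I$, and $\|B'\|\le C\|B\|$. Hence
\[
|\langle B,(L_I-\omega)O\rangle|=|\langle B',A-O\rangle|\le C\epsilon\|B\|,
\]
and so $\|(L_I-\omega)O\|\le C\epsilon$. Theorem 3.1 on the interval $I$, with $G=C_1$, gives $\|O\|\le e^{CN}\epsilon$. Since $\|A\|\le\|O\|+\epsilon$, the theorem follows.
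\end{proof}

In a many-body localized phase, both the relaxation rate and the tails of the integrals of motion are expected to be exponentially small \cite{mck,im}. The order of Theorems 4.2 and 4.3 should then be optimal, although we do not prove matching bounds. Our constants are large, so the results show that the avalanche parameter $k$ is bounded without deciding whether it exceeds $4$. Finally, Theorem 4.3 concerns observables localized around a site. It does not cover extensive sums of quasi-local densities, for which both ends of the support can move.

\begin{thebibliography}{99}
\bibitem{bc} T. Bergamaschi, C.-F. Chen, \emph{Fast mixing of quantum spin chains at all temperatures}, arXiv:2510.08533.
\bibitem{bo} G. Bouch, \emph{Complex-time singularity and locality estimates for quantum lattice systems}, J. Math. Phys. 56 (2015), 123303.
\bibitem{bz} N. Burq, M. Zworski, \emph{Geometric control in the presence of a black box}, J. Amer. Math. Soc. 17 (2004), 443--471.
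\bibitem{ca} X. Cao, \emph{A statistical mechanism for operator growth}, J. Phys. A 54 (2021), 144001.
\bibitem{ch} Y. Chiba, \emph{Proof of absence of local conserved quantities in the mixed-field Ising chain}, Phys. Rev. B 109 (2024), 035123.
\bibitem{da} E. B. Davies, \emph{Markovian master equations}, Comm. Math. Phys. 39 (1974), 91--110.
\bibitem{dghp} W. De Roeck, L. Giacomin, F. Huveneers, O. Pro\'sniak, \emph{Absence of normal heat conduction in strongly disordered interacting quantum chains}, arXiv:2408.04338.
\bibitem{dh} W. De Roeck, F. Huveneers, \emph{Stability and instability towards delocalization in many-body localization systems}, Phys. Rev. B 95 (2017), 155129.
\bibitem{ekpv} L. Escauriaza, C. E. Kenig, G. Ponce, L. Vega, \emph{Hardy's uncertainty principle, convexity and Schr\"odinger evolutions}, J. Eur. Math. Soc. 10 (2008), 883--907.
\bibitem{eh} D. E. Evans, R. H{\o}egh-Krohn, \emph{Spectral properties of positive maps on $C^*$-algebras}, J. London Math. Soc. (2) 17 (1978), 345--355.
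\bibitem{fb} A. Fern\'andez-Bertolin, \emph{Convexity properties of discrete Schr\"odinger evolutions and Hardy's uncertainty principle}, arXiv preprint (2015).
\bibitem{go} M. I. Gordin, \emph{The central limit theorem for stationary processes}, Soviet Math. Dokl. 10 (1969), 1174--1176.
\bibitem{ha} A. Haraux, \emph{Une remarque sur la stabilisation de certains syst\`emes du deuxi\`eme ordre en temps}, Portugal. Math. 46 (1989), 245--258.
\bibitem{im} J. Z. Imbrie, \emph{On many-body localization for quantum spin chains}, J. Stat. Phys. 163 (2016), 998--1048.
\bibitem{jlmp} P. Jaming, Yu. Lyubarskii, E. Malinnikova, K.-M. Perfekt, \emph{Uniqueness for discrete Schr\"odinger evolutions}, Rev. Mat. Iberoam. 34 (2018), 949--966.
\bibitem{lr} E. H. Lieb, D. W. Robinson, \emph{The finite group velocity of quantum spin systems}, Comm. Math. Phys. 28 (1972), 251--257.
\bibitem{mck} A. Morningstar, L. Colmenarez, V. Khemani, D. J. Luitz, D. A. Huse, \emph{Avalanches and many-body resonances in many-body localized systems}, Phys. Rev. B 105 (2022), 174205.
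\bibitem{pr1} T. Prosen, \emph{Third quantization: a general method to solve master equations for quadratic open Fermi systems}, New J. Phys. 10 (2008), 043026.
\bibitem{pr2} T. Prosen, \emph{Comments on a boundary-driven open XXZ chain: asymmetric driving and uniqueness of steady states}, Phys. Scr. 86 (2012), 058511.
\bibitem{se} D. Sels, \emph{Bath-induced delocalization in interacting disordered spin chains}, Phys. Rev. B 106 (2022), L020202.
\bibitem{sh} N. Shiraishi, \emph{Proof of the absence of local conserved quantities in the XYZ chain with a magnetic field}, EPL 128 (2019), 17002.
\bibitem{st} N. Shiraishi, H. Tasaki, \emph{The $S=\frac12$ XY and XYZ models on the two or higher dimensional hypercubic lattice do not possess nontrivial local conserved quantities}, arXiv:2412.18504.
\bibitem{si} J. Sirker, \emph{Length-resolved operator growth and path-entropy obstructions to many-body localization}, arXiv:2606.07774.
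\bibitem{zn} M. \v{Z}nidari\v{c}, \emph{Relaxation times of dissipative many-body quantum systems}, Phys. Rev. E 92 (2015), 042143.
\end{thebibliography}

\end{document}
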